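\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title[Paths in Gaussian excursion sets without decay]
{Paths in high level excursion sets of Gaussian fields\\ without decay of correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G15, 60F10, 60G60, 42B10}
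\keywords{Gaussian field, excursion set, large deviations, capacity,
spectral measure, Wiener's lemma}

\begin{document}

\begin{abstract}
Adler, Moldavskaya and Samorodnitsky showed that a stationary Gaussian field
with asymptotically nonpositive covariance exceeds a high level $u$ along some
path between two given points with probability $\exp(-Cu^2/2+o(u^2))$, where $C$
is the least capacity of such a path. We prove this formula, with remainder
$o(u)$, whenever the spectral measure charges no hyperplane, apart from a
possible atom at the origin. The covariance need not decay. For an arbitrary
stationary field the formula holds as long as $C$ does not exceed an explicit
spectral threshold, and the threshold is sharp. In dimension $d\ge3$ the
hyperplane condition is necessary and sufficient for the formula to hold
throughout a natural equivalence class of spectral measures. Some hypothesis is
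unavoidable: for each $d\ge2$ we construct a smooth ergodic field for which the
logarithmic rate does not exist. The main tool is a version of Wiener's lemma
along arbitrary curves.
\end{abstract}

\maketitle

\section{Introduction}

Consider a centered stationary Gaussian field $X$ on $\R^d$ with continuous
sample paths, covariance function $R$ and spectral measure $F$, so that
$R(t)=\int e^{i(t,x)}F(dx)$. For $a\neq0$ let $\cP(0,a)$ be the set of
continuous paths from $0$ to $a$. The probability that these two points lie in
one component of the excursion set $\{X>u\}$ is
\[
\Psi_a(u)=P\bigl(X>u\text{ everywhere on some }\xi\in\cP(0,a)\bigr).
\]
Its behavior for large $u$ is tied to the capacities
\[
\capa(\xi)=\Bigl[\min_{\mu}\iint R(s-t)\,\mu(ds)\mu(dt)\Bigr]^{-1},
\qquad C_X(a)=\inf_{\xi\in\cP(0,a)}\capa(\xi),
\]
where $\mu$ runs over the probability measures on the image of $\xi$, and
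$1/0=\infty$. The main result of Adler, Moldavskaya and Samorodnitsky
\cite[Theorems 3.1 and 3.2]{AMS} is the formula
\begin{equation}\label{formula}
\lim_{u\to\infty}u^{-2}\log\Psi_a(u)=-\tfrac12C_X(a).
\end{equation}
They prove it under the assumption
\begin{equation}\label{decay}
\limsup_{|t|\to\infty}R(t)\le0,
\end{equation}
and they prove its analogue for any continuous field on a compact set. The role
of \eqref{decay} is to exclude connections that make very long detours. We ask
what is really needed for this.

Later refinements mostly concern the minimum of a process over one fixed set.
Chakrabarty and Samorodnitsky \cite{CS} found exact asymptotics for smooth
processes on an interval. Wu, Chakrabarty and Samorodnitsky \cite{WCS} and
D\k{e}bicki, Hashorva and Novikov \cite{DHN} found the order of the second term
for several rough processes. Muirhead and Severo \cite{MS} use capacities to
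study connections over long distances at a fixed level, for regularly varying
covariances. We know of no earlier work that weakens \eqref{decay} in
\eqref{formula}.

The relevant quantity turns out to be the mass that $F$ puts on parallel
hyperplanes,
\begin{equation}\label{alpha}
\alpha(F)=\sup_{|\theta|=1}\ \sum_{\lambda\in\R}F\bigl(\{x:(x,\theta)=\lambda\}\bigr).
\end{equation}
Our main result, Theorem \ref{main}, shows that \eqref{formula} holds for every
stationary field and every $a$ with $C_X(a)\le1/\alpha(F)$. If
\begin{equation}\label{H}
F(H\setminus\{0\})=0\quad\text{for every affine hyperplane }H\subset\R^d,
\end{equation}
it gives, for all $a$, the sharper statement
\begin{equation}\label{sharp}
\log\Psi_a(u)=-\tfrac12C_X(a)u^2+o(u).
\end{equation}
A stationary Gaussian process on $\R$ is ergodic exactly when its spectral
measure has no atoms. So \eqref{H} says that $X$, after the removal of a random
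constant, is ergodic along each line. The same condition on hyperplanes describes
directional weak mixing in \cite{RRS}. It follows from \eqref{decay}, it permits
$\limsup R(t)=R(0)$, and it holds for a generic spectral measure, whereas
\eqref{decay} generically fails.

Section \ref{secprelim} gathers the Gaussian estimates that we need. Section
\ref{secwiener} contains the main tool: a Fourier transform can stay large along
arbitrarily long curves only if the measure charges a hyperplane. The large
deviation results, for compact domains and for stationary fields, follow in
Section \ref{secmain}. The last two sections show that little more can be true.
In Section \ref{secconverse} we prove that, for $d\ge3$, condition \eqref{H} is
necessary and sufficient for \eqref{formula} to hold for all spectral measures
equivalent to $F+\Leb$. This equivalence fails in the plane, where we have no
exact criterion. In Section \ref{secnolimit} we construct, for each $d\ge2$, a
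smooth field that is ergodic in all directions but one, and for which the limit
in \eqref{formula} does not exist. We deduce that the threshold $1/\alpha(F)$
cannot be raised by any constant factor. The counterexamples exploit ridges of
infinite length. Such ridges also cause the unusual connectivity of the additive
fields studied by Muirhead \cite{Mui}.

\section{Notation and preliminary estimates}\label{secprelim}

All fields are centered, Gaussian and sample continuous. Fields that are added
together are independent. We write $\cH$, or $\cH_X$, for the reproducing kernel
Hilbert space of $X$, and $\|h\|$ for its norm. For a subset $T$ of the parameter
space put
\[
\|f\|_T=\sup_T|f|,\qquad p_T(\eps)=P(\|X\|_T<\eps).
\]
Let $T$ be compact, and let $\sigma^2$ bound the variance of $X$ on $T$. The
following facts are standard; see \cite{Led}. Closed balls of $\cH$ are compact
in $C(T)$, and $p_T(\eps)>0$ for all $\eps>0$. Moreover,
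\begin{align}
P(\|X-h\|_T<\eps)&\ge e^{-\|h\|^2/2}\,p_T(\eps), && h\in\cH,\label{shift}\\
P(\|X\|_T>E\|X\|_T+v)&\le e^{-v^2/2\sigma^2}, && v>0.\label{borell}
\end{align}
In particular, if $X$ is stationary and $T'$ is covered by $n$ translates of
$T$, then
\begin{equation}\label{union}
P(\|X\|_{T'}>v)\le n\exp\bigl(-(1-o(1))v^2/2\sigma^2\bigr),\qquad v\to\infty,
\end{equation}
uniformly in $n$ and $T'$. We also need a counterpart of \eqref{shift}.

\begin{lemma}\label{conc}
For all $s,\eps>0$,
\[
P\Bigl(\min_{\|h\|\le s}\|X-h\|_T>\eps\Bigr)\le e^{-s^2/2}/p_T(\eps).
\]
\end{lemma}

\begin{proof}
If $\zeta$ is a standard normal vector in $\R^n$ and $A=-A$ is a Borel set, then
\[
P(\zeta\in A)\,P(\operatorname{dist}(\zeta,A)>s)\le e^{-s^2/2}.
\]
This consequence of the functional Santal\'o inequality is contained in
\cite[Theorem 4.1]{Fat}, where the symmetric case is credited to Lehec. Take an
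orthonormal basis $(h_j)$ of $\cH$, and write $X$ as the almost sure uniform
limit on $T$ of $X_n=\sum_{j\le n}\zeta_jh_j$. The choice
$A=\{z:\|\sum_{j\le n}z_jh_j\|_T\le\eps\}$ gives
\[
P(\|X_n\|_T<\eps)\,P\Bigl(\min_{\|h\|\le s}\|X_n-h\|_T>\eps\Bigr)\le e^{-s^2/2}.
\]
Both events are defined by open subsets of $C(T)$, so Fatou's lemma finishes the
proof.
\end{proof}

Capacity is defined for nonstationary fields in the same way, with $R(s,t)$ in
place of $R(s-t)$. The double integral in its definition is the \emph{energy} of
$\mu$. We use the duality of \cite{AMS} in the form
\begin{equation}\label{dual}
\capa(\xi)^{-1/2}=\max_{\|h\|\le1}\ \min_\xi h .
\end{equation}
Indeed, the functions $R_\mu=\int R(\cdot,t)\mu(dt)$ form a compact convex subset
of $\cH$, the energy of $\mu$ is $\|R_\mu\|^2$, and
$\min_\xi h=\min_\mu(h,R_\mu)$. Both sides of \eqref{dual} therefore equal the
distance from the origin to this convex set. Since energies add, a stationary
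field $Z$ of variance $\sigma^2$ satisfies
\begin{equation}\label{subadd}
C_{X+Z}(a)^{-1}\le C_X(a)^{-1}+\sigma^2,
\end{equation}
with equality when $Z$ is a random constant.

Given a finite measure $G$ on $\R^d$ and a complex $g\in L^2(G)$, we write
$\hat g(t)=\int e^{i(t,x)}g(x)\,G(dx)$. If $R(t)=\re\int e^{i(t,x)}G(dx)$, for
example if $G=F$, then
\begin{equation}\label{rkhs}
\cH=\{\re\hat g:g\in L^2(G)\},\qquad
\|h\|=\min\{\|g\|_{L^2(G)}:\re\hat g=h\}.
\end{equation}
Finally, recall Wiener's lemma: if $\psi$ is the Fourier transform of a complex
measure $\nu$ on $\R$, then
$l^{-1}\int_0^l|\psi(s)|^2ds\to\sum_\lambda|\nu(\{\lambda\})|^2$ as $l\to\infty$.

\section{Wiener's lemma along curves}\label{secwiener}

In the next theorem nothing is assumed about the shape of the path.

\begin{theorem}\label{wiener}
Let $F$ be a finite measure on $\R^d$, $d\ge1$, and let $\delta>\alpha(F)^{1/2}$.
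There is $r<\infty$ such that $\min_\xi|\hat g|<\delta$ for every $g$ in the unit
ball of $L^2(F)$ and every path $\xi$ of diameter at least $r$.
\end{theorem}

The proof has two ingredients. A minimal set argument, familiar from the theory
of weakly almost periodic functions, produces an infinite curve along which $g$
is almost periodic. We then straighten the curve by adding up its chords. Sums of
connected sets are used in a similar spirit, for additive functions, in
\cite{BJJ}. Our straightening rests on a theorem of Stromquist and Woodall
\cite{SW}: \emph{given $n$ nonatomic probability measures on an interval and
$v\in[0,1]$, some union of at most $n$ intervals has measure $v$ for each of
them.}

\begin{lemma}\label{chords}
Let $\Gamma\subset\R^d$ be a polygonal line from $0$ to $z$. Every point of the
segment $[0,z]$ is a sum of $d+1$ elements of $\Gamma-\Gamma$.
\end{lemma}

\begin{proof}
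Let $\gamma:[0,l]\to\Gamma$ be the parametrization by arc length, and let
$v\in[0,1]$. Apply the theorem just quoted to the normalizations of the $d+1$
positive measures $ds$ and $(2+\gamma_i'(s))ds$, $1\le i\le d$. We get a union
$I$ of at most $d+1$ intervals, which may be taken disjoint, with
$\int_I\gamma'(s)ds=vz$. The integral over each interval belongs to
$\Gamma-\Gamma$, and so does $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wiener}]
In this proof $\|\cdot\|$ is the norm of $L^2(F)$. Let $\mathbb B$ be the unit
ball with the weak topology, which is compact and metrizable. The unitary
operators $U_tg=e^{i(t,\cdot)}g$ satisfy $\widehat{U_tg}=\hat g(t+\cdot)$.
Suppose that no $r$ works, and fix $\delta'$ with
$\alpha(F)^{1/2}<\delta'<\delta$.

\emph{Step 1: an infinite walk.} Since
$|\hat g(t)-\hat g(t')|\le\|U_{t-t'}1-1\|$ on $\mathbb B$, there is $\eta>0$ such
that $|\hat g(t)-\hat g(t')|\le\delta-\delta'$ whenever $g\in\mathbb B$ and
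$|t-t'|\le\eta\sqrt d$. By a walk we mean a self-avoiding nearest neighbor walk
in $\eta\Z^d$. Suppose that $|\hat g|\ge\delta$ on a path $\xi$. Consider the
points of $\eta\Z^d$ whose closed cubes of side $\eta$ meet $\xi$. They form a
connected subset of the lattice, of diameter at least $\diam\xi-\eta\sqrt d$, on
which $|\hat g|\ge\delta'$. Hence there are arbitrarily long walks on which
$|\hat g|\ge\delta'$ for some $g\in\mathbb B$. Replacing $g$ by a suitable
$U_tg$, we may start them at $0$.

Let $\Omega$ be the set of pairs $(g,\omega)$, where $g\in\mathbb B$ and
$\omega=(\omega_n)_{n\ge0}$ is an infinite walk from $0$ with
$|\hat g(\omega_n)|\ge\delta'$ for all $n$. Each map $g\mapsto\hat g(t)$ is
weakly continuous. So $\Omega$ is compact in the product topology, and a diagonal
argument shows that it is not empty.

\emph{Step 2: almost periodicity along the walk.} The map
\[
\tau(g,\omega)=\bigl(U_{\omega_1}g,\ (\omega_{n+1}-\omega_1)_{n\ge0}\bigr)
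\]
sends $\Omega$ into itself. By Zorn's lemma there is a minimal nonempty closed
set $\Omega_0\subset\Omega$ with $\tau\Omega_0\subset\Omega_0$. For each $c$ the
set $\{(g,\omega)\in\Omega_0:\|g\|\le c\}$ is closed and is mapped into itself,
so it is either empty or equal to $\Omega_0$. Thus $\|g\|$ is constant on
$\Omega_0$. On a sphere of a Hilbert space the weak and norm topologies agree.
The projection of $\Omega_0$ to $\mathbb B$ is therefore norm compact. Fix
$(g,\omega)\in\Omega_0$. Then $|\hat g(0)|\ge\delta'$, and
$\{U_{\omega_n}g:n\ge0\}$ is totally bounded in norm.

\emph{Step 3: almost periodicity along a ray.} Call $A\subset\R^d$ \emph{small}
if it is totally bounded for the pseudometric $\|U_tg-U_{t'}g\|$. This
pseudometric is continuous and translation invariant. Hence bounded sets are
small, and if $A$ and $A'$ are small then so are $-A$, $A+A'$ and the Euclidean
closure of $A$. By Step 2 the infinite polygonal line $\Gamma$ through
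$\omega_0,\omega_1,\dots$ is small. By Lemma \ref{chords}, so is the closure of
$\bigcup_n[0,\omega_n]$. As $|\omega_n|\to\infty$, this closure contains the ray
$\{s\theta:s\ge0\}$ for any limit point $\theta$ of $\omega_n/|\omega_n|$. Fix
such a $\theta$.

\emph{Step 4: the contradiction.} Let $\Lambda$ be the union of the countably
many hyperplanes orthogonal to $\theta$ that have positive measure, so that
$F(\Lambda)\le\alpha(F)$. Put $f=g\mathbf 1_{\Lambda^c}$ and
\[
\psi(s)=\int e^{is(\theta,x)}|f(x)|^2F(dx).
\]
Then $\psi$ is the Fourier transform of a nonatomic measure on $\R$. Suppose that
$f\ne0$. Since $\|U_tf-U_{t'}f\|\le\|U_tg-U_{t'}g\|$, Step 3 gives
$s_1,\dots,s_k$ such that each $s\ge0$ satisfies
$\|U_{s\theta}f-U_{s_j\theta}f\|\le\|f\|$ for some $j$. This inequality means
that $\re\psi(s-s_j)\ge\|f\|^2/2$. Therefore
$\sum_j|\psi(s-s_j)|^2\ge\|f\|^4/4$ for all $s\ge0$, contrary to Wiener's lemma.
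So $f=0$, and
\[
\delta'\le|\hat g(0)|\le\int_\Lambda|g|\,dF\le\alpha(F)^{1/2},
\]
which contradicts the choice of $\delta'$.
\end{proof}

Combining the theorem with \eqref{dual} and \eqref{rkhs}, we obtain the form in
which it will be used.

\begin{corollary}\label{long}
Every stationary field satisfies
\[
\lim_{r\to\infty}\ \inf\{\capa(\xi):\diam\xi\ge r\}\ge1/\alpha(F).
\]
\end{corollary}

\section{The large deviation results}\label{secmain}

We treat compact domains first. For a nonempty family $\cF$ of paths, let
$\Psi(u;\cF)$ be the probability that $X>u$ on some path of $\cF$, and put
$C(\cF)=\inf_{\xi\in\cF}\capa(\xi)$. Taking for $\cF$ all paths in $T$ between
two given points, the next theorem sharpens part (i) of
\cite[Theorems 3.1 and 3.2]{AMS}. For a single path, lower bounds in terms of
small ball probabilities already appear in \cite{WCS,DHN}.

\begin{theorem}\label{compact}
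Let $X$ be a field on a compact set $T\subset\R^d$, not necessarily stationary.
Let $\cF$ be a nonempty family of paths in $T$, and let $0<\eps<u$. If
$C=C(\cF)$ is finite, then
\begin{equation}\label{twosided}
p_T(\eps)\,e^{-C(u+\eps)^2/2}\le\Psi(u;\cF)\le p_T(\eps)^{-1}e^{-C(u-\eps)^2/2},
\end{equation}
and consequently $\log\Psi(u;\cF)=-Cu^2/2+o(u)$. If $C=\infty$, then
$\Psi(u;\cF)=0$.
\end{theorem}

\begin{proof}
The functional $M(f)=\sup_{\xi\in\cF}\min_\xi f$ is positively homogeneous and
$1$-Lipschitz on $C(T)$, and $\Psi(u;\cF)=P(M(X)>u)$. By \eqref{dual} and the
compactness of the unit ball,
\[
\max_{\|h\|\le1}M(h)=C^{-1/2}.
\]
Let $C<\infty$, and choose $h$ with $M(h)=1$ and $\|h\|^2\le C$. If
$\|X-(u+\eps)h\|_T<\eps$ then $M(X)>u$, so \eqref{shift} gives the lower bound.
If $\|X-h'\|_T\le\eps$ for some $h'$ with $\|h'\|\le C^{1/2}(u-\eps)$, then
$M(X)\le u$, so Lemma \ref{conc} gives the upper bound. When $C=\infty$ the last
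argument applies with any finite number in place of $C$. Finally,
\eqref{twosided} implies
\[
\limsup_{u\to\infty}u^{-1}\bigl|\log\Psi(u;\cF)+Cu^2/2\bigr|\le C\eps
\]
for every $\eps>0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be a continuous stationary Gaussian field on $\R^d$ with spectral measure
$F$, and let $a\neq0$.
\begin{enumerate}
\item[(i)] With no further assumption,
\[
-\frac12C_X(a)\le\liminf_{u\to\infty}\frac{\log\Psi_a(u)}{u^2}
\le\limsup_{u\to\infty}\frac{\log\Psi_a(u)}{u^2}
\le-\frac12\min\Bigl\{C_X(a),\frac1{\alpha(F)}\Bigr\}.
\]
In particular, \eqref{formula} holds if $C_X(a)\le1/\alpha(F)$.
\item[(ii)] If $C_X(a)<1/\alpha(F)$, there is a closed ball $B$ centered at $0$
such that, for all $0<\eps<u$,
\[
p_B(\eps)\,e^{-C_X(a)(u+\eps)^2/2}\le\Psi_a(u)\le
p_B(\eps)^{-1}e^{-C_X(a)(u-\eps)^2/2},
\]
and \eqref{sharp} holds. Moreover, given that $0$ and $a$ are connected in
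$\{X>u\}$, their component lies in $B$ with probability $1-O(e^{-cu^2})$, for
some $c>0$.
\item[(iii)] If $F$ satisfies \eqref{H}, then \eqref{sharp} holds for every
$a\ne0$, with $C_X(a)<\infty$. Unless $X$ is a random constant, part
\textup{(ii)} applies to every $a\neq 0$.
\end{enumerate}
Here we exclude the trivial field $X\equiv0$.
\end{theorem}

\begin{proof}
The lower bound in (i) follows by applying Theorem \ref{compact} to single paths.
For $r>|a|$ let $B_r$ be the closed ball of radius $r$ about $0$. Let $\cF_r$
consist of the paths in $B_r$ from $0$ to $a$, and $\cG_r$ of the paths in $B_r$
from $0$ to $\partial B_r$. A path in $\cP(0,a)$ either belongs to $\cF_r$ or
begins with a path in $\cG_r$. Hence
\begin{equation}\label{sandwich}
\Psi(u;\cF_r)\le\Psi_a(u)\le\Psi(u;\cF_r\cup\cG_r),
\qquad C(\cF_r\cup\cG_r)\le C_X(a)\le C(\cF_r).
\end{equation}
Also $C(\cF_r\cup\cG_r)=\min\{C(\cF_r),C(\cG_r)\}$, and Corollary \ref{long}
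gives $\liminf_{r\to\infty}C(\cG_r)\ge1/\alpha(F)$. Applying Theorem
\ref{compact} and letting $r\to\infty$ proves (i).

For (ii), choose $r$ with $C(\cG_r)>C_X(a)$, and let $B=B_r$. The three
capacities in \eqref{sandwich} are then equal, so the bounds and \eqref{sharp}
follow from Theorem \ref{compact}. The conditional probability that the component
leaves $B$ is at most $\Psi(u;\cG_r)/\Psi_a(u)$. By the same theorem this is
$O(e^{-cu^2})$ for some $c>0$.

For (iii), note that \eqref{H} gives $\alpha(F)=F(\{0\})$. Let $F'$ be the
restriction of $F$ to $\R^d\setminus\{0\}$. If $F'=0$, then $X$ is a random
constant and \eqref{sharp} is the usual normal tail estimate. Otherwise, let
$\mu$ be a probability measure on $[0,1]$ whose image under $v\mapsto va$ has
minimal energy on the segment $[0,a]$. This energy is
\[
F(\{0\})+\int\bigl|\varphi((x,a))\bigr|^2F'(dx),\qquad
\varphi(z)=\int_0^1e^{izv}\mu(dv).
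\]
The function $\varphi$ is entire and $\varphi(0)=1$. So the integrand vanishes
only on countably many hyperplanes, and the integral is positive. Thus
$C_X(a)\le\capa([0,a])<1/\alpha(F)$.
\end{proof}

\begin{remark}
Condition \eqref{decay} implies $\alpha(F)=0$, so Theorem \ref{main} contains the
stationary result of \cite{AMS}. To see this, fix a unit vector $\theta$ and take
averages over $0\le s\le l$, with $l\to\infty$. The average of $R(s\theta)$ tends
to $F(\theta^\perp)\ge0$, while under \eqref{decay} that of the positive part
$R^+(s\theta)$ tends to $0$. Since $|R|=2R^+-R$, the averages of $|R(s\theta)|$
and of $R(s\theta)^2$ tend to $0$. By Wiener's lemma $F$ charges no hyperplane
orthogonal to $\theta$.
\end{remark}

\begin{example}
The covariance function
\[
R(t)=\prod_{i=1}^d\prod_{k\ge1}\cos(t_i/k!)
\]
belongs to a field with analytic sample paths. Its spectral measure is the
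product of $d$ copies of the nonatomic law of $\sum_k\pm1/k!$, so \eqref{H} holds
by Fubini's theorem. Thus \eqref{sharp} holds for all $a$, although
$R(2\pi n!,0,\dots,0)\to1=R(0)$.

The failure of \eqref{decay} is in fact typical. Give the symmetric probability
measures on the closed unit ball the weak topology. Those that give mass at least
$1/n$ to some hyperplane form a closed set, which misses the dense set of
absolutely continuous measures. Those with $R(t)\le1/2$ for all $|t|\ge n$ form a
closed set, which misses the dense set of finitely supported measures. So
\eqref{H} holds on a residual set, and \eqref{decay} holds only on a meager one.
\end{example}

\begin{remark}
Suppose that $E(X(s)-X(t))^2\le c|s-t|^{2\kappa}$. Talagrand's small ball
estimate (see \cite[Chapter 7]{Led}) gives
$-\log p_T(\eps)=O(\eps^{-d/\kappa})$. With $\eps=u^{-\kappa/(d+\kappa)}$, the
remainder $o(u)$ in Theorems \ref{compact} and \ref{main} becomes
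$O(u^{d/(d+\kappa)})$. For $d=1$ this order is attained by the
Ornstein--Uhlenbeck process \cite{WCS}, and by fractional Brownian motion of
index $\kappa<1/2$ on an interval away from the origin \cite{DHN}. In particular,
the $o(u)$ in Theorem \ref{compact} cannot be replaced by any fixed smaller power
of $u$.
\end{remark}

No hypothesis at all is needed if the paths may not go exponentially far.

\begin{corollary}
Let $X$ be any continuous stationary field, and let $r(u)\to\infty$ with
$\log r(u)=o(u^2)$. Then $u^{-2}\log\Psi(u;\cF_{r(u)})\to-C_X(a)/2$, where
$\cF_r$ is the family of paths from $0$ to $a$ in $B_r$.
\end{corollary}

\begin{proof}
Each fixed path eventually belongs to $\cF_{r(u)}$, which gives the lower bound.
For $0<\delta<1$ we have $p_{B_{r(u)}}(\delta u)\to1$ by \eqref{union}. Use
Theorem \ref{compact} with $\eps=\delta u$ and $C(\cF_{r(u)})\ge C_X(a)$, and
then let $\delta\to0$.
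\end{proof}

\section{Spectral measures that charge a hyperplane}\label{secconverse}

Condition \eqref{H} depends only on the null sets of the singular part of $F$.
For $d\ge3$ it is the weakest condition of this kind that implies
\eqref{formula}.

\begin{theorem}\label{converse}
Let $d\ge3$, and let $F$ be the spectral measure of a continuous stationary field
$X$. The following are equivalent.
\begin{enumerate}
\item[(i)] $F$ satisfies \eqref{H}.
\item[(ii)] Formula \eqref{formula} holds for every $a\ne0$ and every continuous
stationary field whose spectral measure has the same null sets as $F+\Leb$.
\end{enumerate}
\end{theorem}

The idea is as follows. A charged hyperplane lets the field rise, at a bounded
cost, along two infinite ribbons through $0$ and $a$. A weak noise then builds a
bridge between the ribbons, very far away, before it cuts either of them.

From now on $\rho=q*q$, where $q\ge0$ is a smooth even function supported in
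$(-\frac12,\frac12)$ with $\int q^2=1$. Thus $\rho\ge0$ is a smooth covariance
function on $\R$ that vanishes outside $(-1,1)$ and has $\rho(0)=1$. Its spectral
density is analytic, hence positive almost everywhere.

\begin{lemma}\label{ribbon}
Let $e_1,\dots,e_d$ be an orthonormal basis of $\R^d$, $d\ge3$, and let $a$ be a
positive multiple of $e_2$. Let $Y$ be a stationary field of variance $1$ that is
periodic in $t_1$. Let $\gamma(s)=se_1+\beta(s)$, where $\beta:\R\to e_1^\perp$
is bounded and $1$-Lipschitz with $\beta(0)=0$. Suppose that $h\in\cH_Y$ and
$\delta,w>0$ are such that $h\ge1+4\delta$ on the ribbon
$\{\gamma(s)+ye_3:s\in\R,\ 0\le y\le w\}$ and on its translate by $a$.

Put $b=\|h\|+1+4\delta$. Take an integer $N\ge w$ with $N>81b^2/\delta^2$, and
$L$ such that $\rho(v/L)\ge1/2$ for $|v|\le|a|$. Let $W$ have covariance
\[
R_W(t)=\rho(Nt_1/w)\,\rho(t_2/L)\,\rho(Nt_3/w)\prod_{i\ge4}\rho(t_i).
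\]
Let $\eps>0$, and let $Z$ be a stationary field of variance less than
$\delta^2\eps^2/6b^2$. Then the field $Y+\eps W+Z$ satisfies
\[
\liminf_{u\to\infty}u^{-2}\log\Psi_a(u)\ge-\|h\|^2/2 .
\]
\end{lemma}

\begin{proof}
Let $J=[0,a]\cup[0,we_3]\cup(a+[0,we_3])$. The set $\gamma(s)+J$ lies in the
hyperplane $t_1=s$. It consists of a \emph{bridge} $\gamma(s)+[0,a]$ and two
\emph{rungs}, one across each ribbon. Choose a compact $D\subset e_1^\perp$ that
contains every $\beta(s)+J$, and put $n=\lceil\exp(3b^2u^2/\eps^2)\rceil$. We
consider four events, for large $u$.

(a) \emph{$|Y-uh|<\delta u$ on $\R e_1+D$.} By periodicity this is a condition on
a compact set. By \eqref{shift} its probability is at least
$\frac12e^{-\|h\|^2u^2/2}$.

(b) \emph{$|Z|\le\delta u$ on $[0,n]e_1+D$, and $\eps W\ge-\delta u$ on the two
rungs at $s=0$.} By \eqref{union} and the bound on the variance of $Z$, the
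probability tends to $1$.

(c) \emph{For some $i\in\{1,\dots,n\}$ we have
$|\eps W-2buR_W(\cdot-\gamma(i))|<\delta u$ on $\gamma(i)+J$.} The events for
different $i$ are independent. By \eqref{shift} each has probability at least
$\frac12\exp(-2b^2u^2/\eps^2)$. So the probability of (c) tends to $1$. For such
an $i$ we have $\eps W>-\delta u$ on the rungs and $\eps W>(b-\delta)u$ on the
bridge.

(d) \emph{Each ribbon contains a path from its rung at $s=0$ to its rung at $s=n$,
within $0\le s\le n$, on which $\eps W\ge-\delta u$.} To estimate the
probability, divide the parameter rectangle $[0,n]\times[0,w]$ of one ribbon into
closed cells, with $n$ columns of width $1$ and $N$ rows of height $w/N$. Call a
cell bad if $\eps W<-\delta u$ somewhere on its image. By \eqref{union} a given
cell is bad with probability at most $\exp(-\delta^2u^2/3\eps^2)$.

The values of $W$ at the parameters $(s,y)$ and $(s',y')$ are uncorrelated unless
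$|s-s'|<w/N$ and $|\beta_3(s)+y-\beta_3(s')-y'|<w/N$. These inequalities force
$|y-y'|<2w/N$. So if the cells are sorted into nine classes by their row and
column numbers modulo $3$, the cells in one class are bad independently.

If the required path does not exist, then by planar duality the bottom row is
joined to the top row by a chain of distinct bad cells, each sharing at least a
corner with the next. The chain has at least $N$ cells. There are at most $n8^N$
choices for its first $N$ cells, and at least $N/9$ of these lie in one class.
Hence (d) fails with probability at most
\[
2n8^N\exp(-N\delta^2u^2/27\eps^2),
\]
which tends to $0$ because $N\delta^2/27>3b^2$.

Event (a) is independent of the other three. So all four occur with probability
at least $\frac14e^{-\|h\|^2u^2/2}$ for large $u$. Suppose that they do. On the
two paths in (d), and on the rungs at $0$ and at $i$, the field $Y+\eps W+Z$
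exceeds $(1+4\delta-3\delta)u$. Since $|h|\le\|h\|$ everywhere, on the bridge at
$i$ it exceeds $(b-\|h\|-3\delta)u$. Both bounds equal $(1+\delta)u$. Each path
in (d) meets the rung at $i$ of its ribbon, so these sets together connect $0$
to $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
If $F$ satisfies \eqref{H}, so does any measure equivalent to $F+\Leb$. Thus (i)
implies (ii) by Theorem \ref{main}.

Suppose that \eqref{H} fails. Let $A$ be an affine subspace of least dimension
with $F(A\setminus\{0\})>0$. Write $A=x^0+S$, where $S$ is a linear subspace and
$x^0\perp S$; then $\dim S<d$. Let $G$ be the normalized restriction of $F$ to a
bounded subset of $A\setminus\{0\}$ of positive measure. Let $\nu$ be the
translate of $G$ by $-x^0$. It is a probability measure on $S$ and, by the choice
of $A$, it charges no proper affine subspace of $S$.

Let $Y$ have covariance $\re\int e^{i(t,x)}G(dx)$. It is smooth and has variance
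$1$. As $F$ is symmetric, the spectral measure of $Y$ is absolutely continuous
with respect to $F$. By \eqref{rkhs}, the space $\cH_Y$ consists of the functions
\begin{equation}\label{form}
h(t)=\re\bigl(e^{i(t,x^0)}\hat g(t)\bigr),\qquad g\in L^2(\nu).
\end{equation}
Here $\hat g(t)$ depends only on the projection of $t$ onto $S$.

We claim that there are an orthonormal basis and a curve $\gamma$ as in Lemma
\ref{ribbon}, with $Y$ periodic in $t_1$, together with positive multiples $a_n$
of $e_2$ and functions $h_n\in\cH_Y$, such that
\begin{equation}\label{claim}
h_n\ge6\ \text{ on }\gamma\cup(\gamma+a_n),\qquad
c_0:=\sup_n\|h_n\|^2<\infty,\qquad C_Y(a_n)\to\infty .
\end{equation}

If $S=\{0\}$, then $x^0\ne0$. Take $e_2=x^0/|x^0|$, $\beta=0$,
$a_n=2\pi e_2/|x^0|$ and $h_n(t)=6\cos(t,x^0)$. Every function \eqref{form}
vanishes somewhere on every path from $0$ to $a_n$. So $C_Y(a_n)=\infty$, and
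\eqref{claim} holds.

Now let $\dim S\ge1$. We first find $e_1\perp S$, $e_2\in S$, a curve $\gamma$
and $h\in\cH_Y$ with $h\ge7$ on $\gamma$. If $x^0$ and $S$ do not span $\R^d$,
take $e_1$ orthogonal to both, $\beta=0$ and $g=7$. The field $Y$ is then
constant in $t_1$.

Otherwise $S=e_1^\perp$ and $x^0=\lambda e_1$ with $\lambda>0$, and $Y$ has
period $2\pi/\lambda$ in $t_1$. The functions $1,x_2,x_3$ are linearly
independent in $L^2(\nu)$. So we can choose $g$ with $\hat g(0)=0$,
$\partial_2\hat g(0)=1$ and $\partial_3\hat g(0)=-i$. On the helix
\[
s\mapsto se_1+\eta\cos(\lambda s)e_2+\eta\sin(\lambda s)e_3
\]
we then have $\hat g=\eta e^{-i\lambda s}+O(\eta^2)$, and the function
\eqref{form} equals $\eta+O(\eta^2)$, uniformly in $s$. Fix $\eta\le1/\lambda$ so
small that this is at least $\eta/2$. Translating the helix and the function by
$-\eta e_2$, and multiplying the function by a constant, gives $\gamma$ and $h$.

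In both cases let $g$ represent $h$ as in \eqref{form}. For each $y\in S$ the
function $s\mapsto\hat g(y+se_2)$ is the Fourier transform of a nonatomic complex
measure. By Wiener's lemma, for any finite set of points $y$ there are
arbitrarily large $s$ for which all the numbers $\hat g(y\pm se_2)$ are as small
as we please. The projection of $\gamma$ onto $S$ is bounded, and $\hat g$ is
uniformly continuous. Hence there are $a_n=s_ne_2$, with $s_n\to\infty$, such
that $|h|\le1$ on $\gamma\pm a_n$. The functions $h_n=h+h(\cdot-a_n)$ have the
first two properties in \eqref{claim}. For the third, regard $\nu$ as a measure
on the Euclidean space $S$, where $\alpha(\nu)=0$. A path from $0$ to $a_n$
projects to a path in $S$ of diameter at least $s_n$, and a function \eqref{form}
is bounded by the corresponding $|\hat g|$. So Theorem \ref{wiener} and
\eqref{dual} give $C_Y(a_n)\to\infty$. This proves the claim.

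Fix $n$ with $C_Y(a_n)>c_0$, and put $a=a_n$. As $h_n$ is uniformly continuous,
Lemma \ref{ribbon} applies to it with $\delta=1$ and some $w>0$. Let $W$ be as in
the lemma, and put $\tilde X=Y+\eps W+\eps'X$. The spectral measure of $\tilde X$
is equivalent to $F+\Leb$. Choose first $\eps>0$ and then $\eps'>0$ small. Then
$C_{\tilde X}(a)>c_0$ by \eqref{subadd}, while the lemma gives
$\liminf u^{-2}\log\Psi_a(u)\ge-c_0/2$ for $\tilde X$. So (ii) fails.
\end{proof}

\begin{example}
The upper bound in Theorem \ref{main}(i) can be the true rate while the lower
bound is arbitrarily far from it. Let $d\ge3$, $a=2\pi e_2$, $0<\eps<1$ and
\[
R(t)=\cos t_2+\eps^2\rho(t_2/L)\prod_{i\ne2}\rho(t_i),
\]
with $L$ as in Lemma \ref{ribbon}. Here $\alpha(F)=1$, and $C_X(a)\ge\eps^{-2}$
by \eqref{subadd}. For any $\delta>0$ the lemma applies with $\beta=0$,
$h=(1+4\delta)\cos t_2$, $Z=0$ and $w=N$. Together with Theorem \ref{main}(i)
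this gives
\[
\lim_{u\to\infty}u^{-2}\log\Psi_a(u)=-\frac12=-\frac1{2\alpha(F)} .
\]
\end{example}

\begin{remark}
Theorem \ref{converse} is false for $d=2$. Let $F$ be nonatomic and carried by
the lines $x_1=\pm1$, and consider a field with spectral measure equivalent to
$F+\Leb$. Each $h\in\cH$ equals $\re(e^{it_1}\phi(t_2))+o(1)$ as $|t|\to\infty$,
where $\phi$ is the Fourier transform of a nonatomic measure on $\R$. If the
capacities of long paths did not tend to infinity, Step 1 in the proof of Theorem
\ref{wiener}, applied to $\re\hat g$, would give such a $\phi$ and an unbounded
polygonal line on which $\re(e^{it_1}\phi(t_2))\ge c>0$. By Wiener's lemma, along
this line $t_2$ stays in a compact interval on which $|\phi|\ge c$. On that
interval $\phi$ has a bounded continuous argument. Since $t_1+\arg\phi(t_2)$
stays in an interval of length $\pi$, the coordinate $t_1$ is bounded too, which
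is a contradiction. The proof of Theorem \ref{main}(i) now yields
\eqref{formula}, although \eqref{H} fails.
\end{remark}

\section{A field with no logarithmic rate}\label{secnolimit}

One might hope that \eqref{formula} holds for all stationary fields once $C_X(a)$
is replaced by some other constant. This is not so. Write
$t=(s,y)\in\R\times\R^{d-1}$.

\begin{theorem}\label{nolimit}
Let $d\ge2$, and let $K\ge22$ be an integer. There are a stationary Gaussian
field on $\R^d$ with $C^\infty$ sample paths and a point $a$ such that
\[
\liminf_{u\to\infty}u^{-2}\log\Psi_a(u)\le-K^2/2<-225\le
\limsup_{u\to\infty}u^{-2}\log\Psi_a(u).
\]
The covariance $R(s,y)$ is nonnegative, and vanishes for $y$ outside a bounded
set. In particular, the field is mixing along every line that is not parallel to
the $s$-axis.
\end{theorem}

\begin{proof}
We start from a field that is constant in $s$, and add a sequence of ever weaker
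noises. The odd ones build bridges between the ridges through $0$ and $a$. The
even ones cut the ridges before a bridge appears. Each noise is periodic in $s$,
which makes it harmless at much higher levels.

\emph{The construction.} Write $\rho(y)=\prod_i\rho(y_i)$ for $y\in\R^{d-1}$.
Put
\[
m=16K^2,\qquad \ell=(m+1)^2,\qquad D=[-\ell,\ell]^{d-1},\qquad a=(0,y^*),
\]
where $y^*=(\ell,0,\dots,0)$. Choose $L\ge1$ with $\rho(y/L)\ge1/2$ on $D$. Let
$(L_k,c_k)=(L,51)$ for odd $k$, and $(L_k,c_k)=(1,K^2)$ for even $k$. Given
levels $u_k\ge k$, to be chosen one after another, define
\[
\eps_k=\frac{2^{-k}}{16K\,n_1\cdots n_{k-1}},\qquad
n_k=\bigl\lceil\exp(c_ku_k^2/\eps_k^2)\bigr\rceil,\qquad
Q_k=[-n_k,n_k]\times D.
\]
Note that $\eps_k$ is determined before $u_k$ is chosen. Let $Y=Y(y)$ have
covariance $\rho(y)$, and let $W_k$ have covariance
\[
\rho(y/L_k)\sum_{j\in\Z}\rho(s+4n_kj).
\]
Then $W_k$ has period $4n_k$ in $s$. On $Q_k$ it has the law of the field $V_k$
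with covariance $\rho(s)\rho(y/L_k)$, which depends only on the parity of $k$. In
particular, the slices $W_k(i,\cdot)$, for integers $|i|\le n_k$, are
independent. Put
\[
X=Y+\sum_{k\ge1}\eps_kW_k,\qquad Z_k=\sum_{j\ne k}\eps_jW_j .
\]
The series converge locally uniformly, almost surely. The covariance of $X$ is
$C^\infty$ and nonnegative, and it vanishes for $|y|_\infty\ge L$.

Let $c$ be a common bound for the numbers $E\|V_j\|_{[0,1]\times D}$. Using
periodicity for $j<k$, we get
\[
E\|Z_k\|_{Q_k}\le\sum_{j<k}4cn_j\eps_j+\sum_{j>k}2cn_k\eps_j
\le\sum_{j<k}4cn_j\eps_j+c .
\]
We take $u_k$ so large that the right-hand side is at most $u_k/16$. The variance
of $Z_k$ is at most $(16K)^{-2}$. So \eqref{borell} gives, whatever the later
choices,
\begin{equation}\label{rest}
P(\|Z_k\|_{Q_k}>u_k/8)\le e^{-K^2u_k^2/2}.
\end{equation}
The remaining estimates involve only $Y$, $V_k$ and $\eps_k$. They hold when
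$u_k$ is large enough in terms of $\eps_k$, and we choose $u_k$ accordingly. We
now drop the index $k$.

\emph{Odd $k$.} The function $h=15(\rho(\cdot)+\rho(\cdot-y^*))\in\cH_Y$ is
nonnegative, equals $15$ at $0$ and at $y^*$, and has $\|h\|^2=450$. By
\eqref{shift},
\[
P(\|Y-uh\|_D<u)\ge\tfrac12e^{-225u^2}.
\]
Again by \eqref{shift}, each of the independent events
$\|\eps W(i,\cdot)-10u\rho(\cdot/L)\|_D<u$, $1\le i\le n$, has probability at
least $\frac12\exp(-50u^2/\eps^2)$. Since $50<51$, with probability close to $1$
one of them occurs, and then $\eps W(i,\cdot)>4u$ on $D$. Since $51<11^2/2$, the
bound \eqref{union} shows that $\eps\|W\|_Q\le11u$ with probability close to $1$.

Suppose that all this happens, and that $\|Z\|_Q\le u/8$. Consider the polygonal
line through $(0,0)$, $(i,0)$, $(i,y^*)$ and $(0,y^*)$. On its first and last
segments $X>14u-11u-u/8>u$. On the middle one $X>-u+4u-u/8>u$. As $Y$ is
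independent of $W$ and $Z$,
\begin{equation}\label{odd}
\Psi_a(u_k)\ge\tfrac14e^{-225u_k^2}\qquad(k\text{ odd}).
\end{equation}

\emph{Even $k$.} Let $\mathcal N$ be a finite subset of the ball of radius $K$ in
$\cH_Y$ that is $1/16$-dense in it for $\|\cdot\|_D$. We consider three events.

(a) \emph{$\|Y-uh\|_D\le u/8$ for some $h\in\mathcal N$.} By Lemma \ref{conc},
with radius $Ku$ and tolerance $u/16$, this fails with probability at most
$2e^{-K^2u^2/2}$.

(b) \emph{For every $h\in\mathcal N$ there are integers $-n\le i_-<0<i_+\le n$
with $\|\eps W(i_\pm,\cdot)+uh\|_D<u/8$.} The slices of $W$ are independent
copies of $Y$. By \eqref{shift} each satisfies the inequality with probability at
least $p=\frac12\exp(-K^2u^2/2\eps^2)$. So (b) fails with probability at most
$2|\mathcal N|e^{-np}\le e^{-K^2u^2/2}$.

(c) \emph{There is no path in $Q$, with endpoints at $\ell^\infty$-distance at
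least $m$, on which $\eps W>u/2$.} Stop such a path when it first reaches
distance $m$ from its starting point. It contains points at distances
$0,1,\dots,m$ from that point, and the values of $V$ there are independent. So
its capacity for $V$ is at least $m+1$. The stopped paths that start in a given
unit cube lie in a compact set of fixed size. By Theorem \ref{compact}, with
tolerance $1$, the field $V$ exceeds $u/2\eps$ on one of them with probability at
most
\[
\exp(-mu^2/8\eps^2)=\exp(-2K^2u^2/\eps^2)
\]
for large $u$. The box $Q$ consists of $2n(2\ell)^{d-1}$ unit cubes. So (c) fails
with probability at most $e^{-K^2u^2/2}$.

Suppose that (a), (b) and (c) hold, that $\|Z\|_Q\le u/8$, and that $X>u$ on a
path from $0$ to $a$. Stop the path when $|y|_\infty$ first equals $\ell$. Take
$h$ from (a) and the corresponding $i_\pm$ from (b). On the two walls
$\{i_\pm\}\times D$ we have $X<3u/8$, so the stopped path stays in $Q$. Its
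$y$-coordinate crosses each of the shells
\[
\{y:\ j(m+1)\le|y|_\infty\le j(m+1)+m\},\qquad j=0,\dots,m .
\]
On at least one shell $h\le1/4$. Otherwise we could pick a point $y^j$ in each
shell with $h(y^j)>1/4$. The functions $\rho(\cdot-y^j)$ are orthonormal in
$\cH_Y$, so Bessel's inequality would give $\|h\|^2>(m+1)/16>K^2$. While the path
crosses a shell on which $h\le1/4$,
\[
\eps W=X-Y-Z>u-3u/8-u/8=u/2,
\]
which contradicts (c). Taking \eqref{rest} into account, we conclude that
\[
\Psi_a(u_k)\le5e^{-K^2u_k^2/2}\qquad(k\text{ even}).
\]
Together with \eqref{odd} this proves the theorem.
\end{proof}

It follows that the threshold in Theorem \ref{main}(i) is sharp.

\begin{corollary}
For every $d\ge2$ and $\eta>0$ there are a smooth stationary field on $\R^d$ and
a point $a$ with $C_X(a)<(1+\eta)/\alpha(F)$ for which \eqref{formula} fails.
\end{corollary}

\begin{proof}
Take $X$ and $a$ from Theorem \ref{nolimit}. By the lower bound in Theorem
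\ref{main}(i), $C_X(a)\ge K^2>450$. Let $X'=X+\sigma\zeta$, where $\zeta$ is a
standard normal variable. Its spectral measure $F'$ satisfies
$\alpha(F')=\sigma^2+\alpha(F)$, and $C_{X'}(a)^{-1}=\sigma^2+C_X(a)^{-1}$. So
$\alpha(F')C_{X'}(a)<1+\eta$ when $\sigma$ is large. For odd $k$ put
$v_k=(1+450\sigma^2)u_k$. By \eqref{odd}, the connection probability of $X'$ at
level $v_k$ is at least
\[
\tfrac14e^{-225u_k^2}\,P(\zeta>450\sigma u_k)
=\exp\Bigl(-\frac{(1+o(1))\,v_k^2}{2(\sigma^2+1/450)}\Bigr).
\]
Since $\sigma^2+1/450>C_{X'}(a)^{-1}$, formula \eqref{formula} fails for $X'$.
\end{proof}

\end{document}
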